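\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\rp}{\ensuremath{\mathrm{RP}}}
\newcommand{\tr}[1]{\ensuremath{\mathtt{#1}}}
\newcommand{\st}[3]{\ensuremath{\langle #1,\ #2,\ #3\rangle}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Global Fixed-Priority Scheduling Beyond $\sqrt{2}-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
  We show that sporadic tasks with implicit deadlines and total
  utilization at most $5m/12$ can always be scheduled on $m$
  processors with global fixed priorities. Since 2008, the best
  guarantee valid for all $m$ has been $0.382\,m$, obtained with the
  slack-monotonic rule SM-US. Andersson conjectured that SM-US reaches
  $(\sqrt2-1)m$, a known upper limit for scale-invariant priority
  rules. We refute this conjecture, and we prove that no rule that
  ranks each task by its own parameters reaches $(\sqrt2-1)m$. Since
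  $5/12>\sqrt2-1$, global fixed-priority scheduling itself passes this
  limit. The priorities are computed with $O(n^2)$ arithmetic
  operations by \rp{}, the Rank and Promote transition system. The
  speedup bound for this scheduling model improves from $2.618$ to
  $2.4$.
\end{abstract}

\section{Introduction}

Our goal is to decide whether global fixed-priority scheduling can
guarantee a $\sqrt2-1$ fraction of the capacity of a multiprocessor.
In this scheduling model, each recurring task receives one priority at
design time, and the $m$ processors always run the $m$ pending tasks
of highest priority. A method for choosing the priorities has
\emph{utilization bound} $c$ if, for every $m$, all deadlines are met
whenever the total utilization is at most $cm$. Such a bound lets a
designer replace reasoning about all possible release patterns with a
single linear constraint.

On one processor, Liu and Layland showed that the optimal guarantee is
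$\ln 2$~\cite{ll73}. The multiprocessor question has been open since
Andersson, Baruah and Jonsson placed the answer between $1/3$ and
$1/2$~\cite{abj01}. The best bound known to us is
$2/(3+\sqrt5)\approx0.382$, proved by Andersson for the rule
SM-US~\cite{a08}. In the other direction, priorities that are a
scale-invariant function of a task's parameters cannot give more than
$\sqrt2-1\approx0.4142$~\cite{aj03,survey}. Andersson conjectured that
SM-US, with a suitable threshold, attains exactly this
value~\cite{a10}.

We prove two results. First, global fixed-priority scheduling has
utilization bound $5/12\approx0.4167$. Second, the conjecture is
false. In fact, no rule that ranks each task by its own parameters has
a utilization bound above $0.414$. Thus $\sqrt2-1$ can be reached and
passed, but only by methods that take the rest of the task set into
account. We do not determine the optimal bound, which now lies between
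$5/12$ and $1/2$.

The main idea is to make careful use of the $m$ highest priorities. A
task that holds one of them is never delayed, so its interference with
other tasks can be bounded much more sharply. We hand out these
priorities one at a time, and only when no task can safely be placed
below all the remaining ones. The core of the paper is a proof that we
never hand out too many. It adds up the schedulability tests that have
failed, and refutes the sum with an inequality about three tasks.

Section~\ref{sec:rp} defines \rp{} and proves the bound $5/12$.
Section~\ref{sec:local} contains the negative results.
Section~\ref{sec:related} discusses earlier work, and
Section~\ref{sec:conclusions} lists the questions that remain.

\section{Rank and Promote}
\label{sec:rp}

We first fix the task model. We then describe the priority assignment
as a transition system, and prove that it succeeds up to utilization
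$5m/12$.

\subsection{Formal Preliminaries}

A \emph{task} $j$ has an execution time $C_j$ and a period $T_j$,
which are real numbers with $0<C_j\le T_j$. Its \emph{utilization} is
$u_j=C_j/T_j$ and its \emph{slack} is $S_j=T_j-C_j$. For a set $X$ of
tasks, $U(X)=\sum_{j\in X}u_j$. Tasks are \emph{sporadic}, with
\emph{implicit deadlines}: task $j$ releases jobs at nonnegative times
that are at least $T_j$ apart, each job needs at most $C_j$ units of
execution, and each job is due $T_j$ time units after its release. A
task is \emph{pending} if it has a released job that is unfinished.

A \emph{priority order} is a linear order on the tasks. At every
instant, each of the $m$ pending tasks of highest priority executes
its oldest unfinished job on one of $m$ identical processors. If fewer
than $m$ tasks are pending, they all execute. Preemption and migration
are free. A priority order is \emph{schedulable} if no deadline is
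missed, for any legal choice of release times and execution
requirements.

We write $z^+$ for $\max(z,0)$, and we fix
\[
  \rho=5/12 .
\]

\subsection{Transition System}

\begin{definition}[State]
  A state is a triple \st{M}{L}{F} that partitions the task set. Here
  $M$ is a set of top tasks, $L$ is a set of open tasks, and $F$ is a
  list of ranked tasks.
\end{definition}

In the \emph{starting state}, $M$ consists of the tasks with
$u_j>\rho$, $L$ consists of all other tasks, and $F$ is empty. A state
is \emph{final} if $L=\emptyset$. A final state defines a priority
order: from highest to lowest, we take the tasks of $M$ in any order,
followed by the list $F$.

\begin{definition}[Safe Task]
  Let $I(j,k)=\min(S_k,C_j)$ if $T_j\ge T_k$, and $I(j,k)=S_k$
  otherwise. A task $k\in L$ is safe in the state \st{M}{L}{F} if
  \begin{equation}
    \label{eq:safe}
    \sum_{j\in M} I(j,k)\ +\sum_{j\in L\setminus\{k\}} u_j\,(T_k+S_j)
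    \ \le\ m\,S_k .
  \end{equation}
\end{definition}

\begin{figure}[t]
  \begin{align*}
    \tr{Rank}\quad &
    \begin{aligned}
      & \st{M}{L}{F}\longrightarrow\st{M}{L\setminus\{k\}}{k\cdot F}\\
      & \text{if $k\in L$ is safe}
    \end{aligned}\\[8pt]
    \tr{Promote}\quad &
    \begin{aligned}
      & \st{M}{L}{F}\longrightarrow\st{M\cup\{p\}}{L\setminus\{p\}}{F}\\
      & \text{if no task of $L$ is safe, and $p\in L$ has a largest
        period in $L$}
    \end{aligned}
  \end{align*}
  \caption{The \rp{} Transition System}
  \label{fig:rules}
\end{figure}

The two rules of \rp{} appear in Figure~\ref{fig:rules}, where
$k\cdot F$ is the list $F$ with $k$ added at the front.

\begin{description}
\item[\tr{Rank}] \hfill \\
  Give a safe task the lowest priority that is still available.
\item[\tr{Promote}] \hfill \\
  If there is no safe task, reserve one of the highest priorities for
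  an open task of largest period.
\end{description}

A \emph{run} is a sequence of transitions from the starting state.
Some rule applies in every state that is not final, and each
transition removes one task from $L$. For $n$ tasks, every maximal run
therefore ends in a final state after at most $n$ steps. Open tasks
always have utilization at most $\rho$.

\begin{example}
  Take $m=24$ and $25$ tasks with $C_j=2$ and $T_j=5$, so that the
  total utilization is $10=\rho m$. Initially the left side
  of~(\ref{eq:safe}) is $76.8$ and the right side is $72$. Each
  promotion replaces a term $3.2$ by $2$. After four promotions all
  open tasks are safe, and \tr{Rank} completes the run.
\end{example}

\begin{definition}[Balanced and Admissible States]
  A state \st{M}{L}{F} is balanced if $|M|+U(L)/\rho\le m$. It is
  admissible if $|M|+U(L)/(1-\rho)\le m$.
\end{definition}

Every balanced state is admissible, and \tr{Rank} preserves both
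properties. The starting state is balanced exactly when
\begin{equation}
  \label{eq:load}
  \sum_j \min(u_j,\rho)\le\rho\,m .
\end{equation}

\subsection{Soundness and Completeness}

Theorem~\ref{thm:sound} shows that a run through admissible states
produces a schedulable order. Theorem~\ref{thm:complete} shows that
under~(\ref{eq:load}) every run is of this kind. We begin with two
standard bounds on workload; for the first, see~\cite{bini09}.

\begin{lemma}
  \label{lem:linear}
  Let $r\le t$. The jobs of task $j$ that are released at or after $r$
  execute for at most $u_j(t-r+S_j)$ units in $[r,t)$.
\end{lemma}
\begin{proof}
  Suppose that $N\ge1$ jobs are released in $[r,t)$, and let
  $z=t-r-(N-1)T_j$. The last of them is released at most $z$ units
  before $t$. It therefore executes for at most
  $\min(C_j,z)\le(1-u_j)C_j+u_jz=u_j(S_j+z)$ units. The other jobs
  contribute at most $(N-1)u_jT_j$. \qed
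\end{proof}

\begin{lemma}
  \label{lemma:top}
  If every job of task $j$ executes without interruption from its
  release, then $j$ executes for at most $C_j$ units in any interval
  of length at most $T_j$.
\end{lemma}
\begin{proof}
  This is clear if at most one job executes in the interval.
  Otherwise, let $r$ be the release time of the first such job. The
  interval contains $[r+C_j,r+T_j)$, which has length $S_j$ and
  contains no execution of $j$. \qed
\end{proof}

The next proof extends the window of a late job into the past, a
technique due to Baker~\cite{baker03}.

\begin{theorem}[Soundness]
  \label{thm:sound}
  If a run ends in a final state and all of its states are admissible,
  then the resulting priority order is schedulable.
\end{theorem}
\begin{proof}
  The final state has at most $m$ top tasks. They execute whenever
  they are pending, so they meet their deadlines and
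  Lemma~\ref{lemma:top} applies to them.

  Suppose that a deadline is missed. Let $k$ be the task of highest
  priority that misses one, and let \st{M}{L}{F} be the state in which
  \tr{Rank} was applied to $k$. The tasks above $k$ are exactly those
  of $M\cup(L\setminus\{k\})$. Admissibility and $k\in L$ give
  $|M|<m$. Shift time so that the first late job of $k$ is released at
  $0$.

  Call an instant \emph{blocked} if all $m$ processors execute tasks
  above $k$. At any other instant, every pending task of $M\cup L$
  executes. Let $B$ be the amount of blocked time in $[0,T_k)$. Since
  the job is late, $B>S_k$.

  For $y\ge0$, let $b(y)$ be the amount of blocked time in $[-y,0)$.
  This function is continuous and bounded, so there is a largest
  $x\ge0$ with $b(x)\ge(1-\rho)x$. Then $b(x)=(1-\rho)x$, and
  $b(y)-b(x)<(1-\rho)(y-x)$ for all $y>x$. Hence $[-y,-x)$ contains
  more than $\rho(y-x)$ units of time that are not blocked.

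  We bound the work that each task above $k$ performs at the blocked
  instants of $[-x,T_k)$.
  \begin{itemize}
  \item Let $j\in L\setminus\{k\}$. If all jobs of $j$ released before
    $-x$ are finished at $-x$, then Lemma~\ref{lem:linear} gives the
    bound $u_j(T_k+x+S_j)$. Otherwise exactly one such job is
    unfinished, because $j$ meets its deadlines. Let $-y$ be its
    release time. It has executed for at least
    $\rho(y-x)\ge u_j(y-x)$ units before $-x$. We apply
    Lemma~\ref{lem:linear} to $[-y,T_k)$ and subtract this amount,
    which gives the same bound.
  \item Let $j\in M$. Its work at the blocked instants of $[-x,0)$ is
    at most $b(x)$. Its work at the blocked instants of $[0,T_k)$ is
    at most $B$, and also at most $C_j$ if $T_j\ge T_k$
    (Lemma~\ref{lemma:top}). The total is at most
    $b(x)+I(j,k)+(B-S_k)$.
  \end{itemize}
  All $m$ processors are busy at blocked instants. We add the bounds
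  and use~(\ref{eq:safe}) together with $x=b(x)/(1-\rho)$:
  \[
    m\,\bigl(B+b(x)\bigr)\ \le\ m\,S_k+|M|\,(B-S_k)
      +\Bigl(|M|+\frac{U(L)}{1-\rho}\Bigr)\,b(x).
  \]
  By admissibility, the last term is at most $m\,b(x)$. Thus
  $(m-|M|)(B-S_k)\le0$, although both factors are positive. \qed
\end{proof}

We now prepare the proof that \tr{Promote} preserves admissibility. We
use the constants
\[
  \eps=0.04,\qquad \gamma=0.42,\qquad
  \kappa=\Bigl(\frac1\rho-\frac1{1-\rho}\Bigr)^{-1}=\frac{35}{24}.
\]
All decimals in the remainder of this section are exact. For a task
$j$ with $u_j\le\rho$, define
\[
  \sigma_j=\frac{S_j}{\rho}-T_j=1.4\,S_j-C_j,\qquad
  \beta_j=\frac1{u_j}-\frac1\rho=\frac{S_j}{C_j}-1.4 .
\]
Such a task satisfies
\begin{equation}
  \label{eq:basic}
  \beta_j\ge0,\qquad C_j\le\tfrac57\,S_j,\qquad
  \sigma_j\ge S_j/\kappa,\qquad \sigma_j=(0.96+1.4\,\beta_j)\,C_j .
\end{equation}

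\begin{lemma}
  \label{lem:triple}
  Let $V$ be a nonempty finite set of tasks of utilization at most
  $\rho$, and let $\to$ be an acyclic relation on $V$. Define a
  symmetric function $H$ by
  \[
    H(j,k)=H(k,j)=
    \begin{cases}
      \gamma\,|S_k-C_j|-\eps S_k & \text{if } j\to k,\\
      \eps\,(S_j+S_k) & \text{if neither } j\to k
                        \text{ nor } k\to j,
    \end{cases}
  \]
  where the second case includes $j=k$. Then
  $\sum_{j,k\in V}\mu_j\mu_kH(j,k)\ge0$ for all positive numbers
  $\mu_j$.
\end{lemma}
\begin{proof}
  First, $H(j,k)\ge-\eps\min(S_j,S_k)$ for all $j$ and $k$. Indeed, if
  $j\to k$, then $H(j,k)\ge-\eps S_k$, and $\gamma\ge\eps$ also gives
  $H(j,k)\ge-\eps C_j\ge-\eps S_j$.

  We claim that all $i,j,k\in V$, not necessarily distinct, satisfy
  \begin{equation}
    \label{eq:triple}
    H(i,j)+H(i,k)+H(j,k)\ge0 .
  \end{equation}
  If one of the three pairs, say $j,k$, falls under the second case,
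  then the sum is at least $-\eps S_j-\eps S_k+\eps(S_j+S_k)=0$.
  Otherwise, acyclicity lets us assume $i\to j$, $i\to k$, and
  $j\to k$. Let $z=(S_k-S_j)^+$. By the triangle inequality
  and~(\ref{eq:basic}),
  \begin{align*}
    |S_j-C_i|+|S_k-C_i|+|S_k-C_j|
      &\ \ge\ |S_j-S_k|+S_k-C_j\\
      &\ =\ S_j-C_j+2z\ \ge\ \tfrac27S_j+2z .
  \end{align*}
  Moreover, $S_j+2S_k\le3S_j+2z$. The sum in~(\ref{eq:triple}) is
  therefore at least $(\frac27\gamma-3\eps)S_j+2(\gamma-\eps)z$. This
  is nonnegative, since $\frac27\gamma=3\eps$.

  Multiplying~(\ref{eq:triple}) by $\mu_i\mu_j\mu_k$ and summing over
  $V^3$ gives
  $3\bigl(\sum_i\mu_i\bigr)\sum_{j,k}\mu_j\mu_kH(j,k)\ge0$. \qed
\end{proof}

\begin{lemma}
  \label{lem:pair}
  Let $1/4\le u_j\le\rho$, $S\ge0$, $w\in\{0.9,\,1\}$, and
  $\pi=1.38-w$. Then
  \[
    (\sigma_j-S)+w\Bigl(\frac S\rho-\frac{\min(S,C_j)}{u_j}\Bigr)
      -\pi\beta_jS\ \ge\ \gamma\,|S-C_j|-\eps S .
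  \]
\end{lemma}
\begin{proof}
  Let $c=\min(S,C_j)$ and $\Delta=S-C_j$, so that $S=c+\Delta^+$. We
  substitute $1/u_j=2.4+\beta_j$ and the last identity
  of~(\ref{eq:basic}). The left side becomes
  \[
    -\eps S-0.96\,\Delta+\beta_j\,(1.4\,C_j-1.38\,c)
      +(2.4\,w-\pi\beta_j)\,\Delta^+ .
  \]
  The third term is nonnegative. Since $\beta_j\le1.6$, $w\ge0.9$, and
  $\pi\le0.48$, the coefficient of $\Delta^+$ is at least $1.392$.
  Finally,
  $-0.96\,\Delta+1.392\,\Delta^+\ge0.432\,|\Delta|\ge\gamma|\Delta|$.
  \qed
\end{proof}

The next lemma is the main step. Intuitively, a task of long period
fails the test only if the open tasks have large slack. Once it is
promoted, that slack keeps its interference with them small.
Lemma~\ref{lem:pair} says that the two effects nearly cancel, and
Lemma~\ref{lem:triple} absorbs the remaining loss.

\begin{lemma}
  \label{lem:invariant}
  In a run whose starting state is balanced, every \tr{Promote} step
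  moves a task of utilization at least $1/4$ and leads to an
  admissible state.
\end{lemma}
\begin{proof}
  Suppose not, and consider the first \tr{Promote} step that violates
  the claim. Let \st{M_1}{L_1}{F_1} be the last balanced state before
  this step; it may be the state to which the step is applied. The
  transition that leaves it is a promotion, because \tr{Rank}
  preserves balance. Let $p_1,\ldots,p_t$ be the tasks promoted from
  there on, ending with the violating step. Let $L_r$ be the set of
  open tasks just before the promotion of $p_r$, and set
  \[
    Q_r=L_r\setminus L_{r+1}\quad(r<t),\qquad Q_t=L_t,\qquad
    Z_r=Q_r\setminus\{p_r\}.
  \]
  The \emph{batches} $Q_1,\ldots,Q_t$ partition $L_1$, and
  $p_r\in Q_r$. Let $m_1=m-|M_1|$, so that $m_1\ge U(L_1)/\rho$. For
  $0\le r\le t$, define
  \[
    A_r=\sum_{i\le r}u_{p_i}\beta_{p_i}
       =\sum_{i\le r}\bigl(1-u_{p_i}/\rho\bigr)\ \ge\ 0 .
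  \]
  There are two cases. In \emph{Case A}, $u_{p_t}\ge1/4$ and the new
  state is not admissible; we set $s=t$. In \emph{Case B},
  $u_{p_t}<1/4$; we set $s=t-1$. In both cases, every task of
  $P=\{p_1,\ldots,p_s\}$ has utilization at least $1/4$.

  \medskip\noindent\emph{Step 1: the batches are small.} We claim that
  \begin{equation}
    \label{eq:batch}
    U(Z_r)\le\kappa A_r\qquad(1\le r\le s).
  \end{equation}
  For $r<t$, the state just before the promotion of $p_{r+1}$ is not
  balanced. Hence $r+U(L_{r+1})/\rho>m_1\ge U(L_1)/\rho$, that is,
  $U(Q_1\cup\cdots\cup Q_r)<\rho r$. This gives
  $U(Z_r)<\rho A_r\le\kappa A_r$. For $r=t$ in Case A, we have
  \[
    t+\frac{U(Z_t)}{1-\rho}\ >\ m_1\ \ge\
    \frac1\rho\Bigl(U(Z_t)+\sum_{i\le t}u_{p_i}\Bigr),
  \]
  which rearranges to $U(Z_t)<\kappa A_t$.

  \medskip\noindent\emph{Step 2: the failed tests.} For $k\in Q_r$ and
  $j\in L_1$, let
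  \[
    e(j,k)=
    \begin{cases}
      \sigma_k-S_j & \text{if } j\in L_r\setminus\{k\},\\
      S_k/\rho-\min(S_k,C_j)/u_j
                   & \text{if } j\in\{p_1,\ldots,p_{r-1}\},\\
      S_k/\rho     & \text{otherwise.}
    \end{cases}
  \]
  Task $k$ was open and not safe when $p_r$ was promoted. In that
  test, each task of $M_1$ contributed at most $S_k$, and
  $p_1,\ldots,p_{r-1}$ had periods at least $T_k$. Therefore
  \[
    \sum_{i<r}\min(S_k,C_{p_i})
    +\sum_{j\in L_r\setminus\{k\}}u_j(T_k+S_j)
    \ >\ m_1S_k\ \ge\ \sum_{j\in L_1}u_jS_k/\rho .
  \]
  It follows that $\sum_{j\in L_1}u_j\,e(j,k)<0$ for every $k\in L_1$.

  In Case A, let $V=L_1$ and $\mu_j=u_j$ for all $j$.

  In Case B, we merge the last batch into one task. Let $q\in L_t$
  have the largest slack in $L_t$. Since $T_q\le T_{p_t}$ and
  $S_q\ge S_{p_t}$, we have $u_q\le u_{p_t}<1/4$. Thus $C_q<S_q/3$ and
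  $\sigma_q-S_q>S_q/15$. Let $V=(L_1\setminus L_t)\cup\{q\}$, let
  $\mu_q=U(L_t)$, and let $\mu_j=u_j$ for $j\ne q$. We redefine
  $Q_t=\{q\}$, and we lower $e(q,q)$ from $S_q/\rho$ to
  $\sigma_q-S_q$. For $j\in L_t$ and $k\in V$, the original value of
  $e(j,k)$ is at least $\sigma_k-S_q$, which is now the value of
  $e(q,k)$. Hence the merge does not increase any of the sums.

  In both cases, we obtain
  \begin{equation}
    \label{eq:failed}
    \sum_{j\in V}\mu_j\,e(j,k)<0\qquad\text{for every } k\in V .
  \end{equation}

  \medskip\noindent\emph{Step 3: adding the tests.} Let $w_k=1$ for
  $k\in P$ and $w_k=0.9$ for $k\in V\setminus P$. Let
  $\pi_k=1.38-w_k$. Write $j\to k$ if $j\in P$ and $k$ lies in a later
  batch than $j$. This relation is acyclic. Let $H$ be the function of
  Lemma~\ref{lem:triple}, and define the symmetric function
  \[
    G(j,k)=w_k\,e(j,k)+w_j\,e(k,j)-H(j,k).
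  \]
  We multiply~(\ref{eq:failed}) by $2\mu_kw_k$, sum over $k$, and apply
  Lemma~\ref{lem:triple}:
  \begin{equation}
    \label{eq:negative}
    \sum_{j,k\in V}\mu_j\mu_k\,G(j,k)<0 .
  \end{equation}
  We will show that this sum is nonnegative. Up to symmetry, there are
  five kinds of pairs.
  \begin{itemize}
  \item[(a)] $j\to k$. Here $w_j=1$ and $e(k,j)=\sigma_j-S_k$, so
    Lemma~\ref{lem:pair} gives $G(j,k)\ge\pi_k\beta_jS_k\ge0$.
  \item[(b)] $j\notin P$, and $k$ lies in a later batch than $j$. Then
    \[
      G(j,k)=2.4\,w_kS_k+0.9\,(\sigma_j-S_k)-\eps(S_j+S_k)\ge0,
    \]
    because $0.9\,\sigma_j\ge0.6\,S_j$ and $2.4\,w_k\ge2.16$.
  \item[(c)] $j\ne k$ lie in the same batch. Then
    $G(j,k)=-D(j,k)-D(k,j)$, where
    \[
      D(j,k)=(w_j+\eps)S_k-w_k\sigma_k .
    \]
  \item[(d)] $j=k\in Q_r$ with $r\le s$. Then
    $G(k,k)=2(2.4\,w_k-\eps)S_k\ge4S_k$.
  \item[(e)] $j=k=q$ in Case B. Then
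    $G(q,q)=1.8\,(\sigma_q-S_q)-2\eps S_q\ge0.04\,S_q$.
  \end{itemize}
  We discard the pairs of kind (b) and, in Case B, the pairs that
  involve $q$. All of these are nonnegative. The remaining tasks have
  $\mu_j=u_j$, and collecting terms gives
  \[
    \frac12\sum_{j,k\in V}\mu_j\mu_k\,G(j,k)\ \ge\
    \sum_{r=1}^{s}\ \sum_{k\in Q_r}u_k\,\Gamma_k ,
  \]
  where, for $k\in Q_r$,
  \[
    \Gamma_k=\pi_kA_{r-1}S_k+2u_kS_k
       -\sum_{j\in Q_r\setminus\{k\}}u_j\,D(j,k).
  \]
  The three terms of $\Gamma_k$ come from (a), (d), and (c),
  respectively.

  \medskip\noindent\emph{Step 4: every $\Gamma_k$ is nonnegative.} If
  $u_k\le1/6$, then $\sigma_k\ge1.2\,S_k$. Hence
  $D(j,k)\le(1.04-1.08)S_k<0$ for all $j$, and $\Gamma_k\ge0$.

  Now let $u_k>1/6$. We use $\sigma_k\ge S_k/\kappa$. A task
  $j\in Z_r$ has $w_j=0.9$, and $0.94\,\kappa\le1.38$, so
  \[
    D(j,k)\le(0.94\,\kappa-w_k)\,S_k/\kappa\le\pi_kS_k/\kappa .
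  \]
  By~(\ref{eq:batch}), the tasks of $Z_r$ contribute at most
  $\pi_kA_rS_k$ to the sum in $\Gamma_k$. The task $p_r$ contributes
  at most $0.43\,u_{p_r}S_k$, since $1.04-0.9/\kappa\le0.43$. Finally,
  $A_r-A_{r-1}=1-2.4\,u_{p_r}\ge0$, $\pi_k\le0.48$, and
  $u_{p_r}\ge1/4$. Therefore
  \begin{align*}
    \Gamma_k/S_k
      &\ \ge\ 2u_k-0.48\,(1-2.4\,u_{p_r})-0.43\,u_{p_r}\\
      &\ =\ 2u_k-0.48+0.722\,u_{p_r}
       \ >\ \tfrac13-0.48+0.1805\ >\ 0 .
  \end{align*}
  This contradicts~(\ref{eq:negative}). \qed
\end{proof}

\begin{theorem}[Completeness]
  \label{thm:complete}
  Let $m\ge1$, and suppose that a set of $n$ tasks
  satisfies~(\ref{eq:load}). In particular, it suffices that its total
  utilization is at most $5m/12$. Then every maximal run of \rp{}
  yields a schedulable priority order. Such an order can be computed
  with $O(n^2)$ arithmetic operations and comparisons.
\end{theorem}
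\begin{proof}
  The starting state is balanced, and hence admissible. \tr{Rank}
  preserves admissibility, and by Lemma~\ref{lem:invariant} every
  \tr{Promote} step leads to an admissible state. A maximal run ends
  in a final state, so Theorem~\ref{thm:sound} applies. For the
  running time, we store the left side of~(\ref{eq:safe}) for each
  open task. Each of the at most $n$ transitions changes one term of
  each stored sum. \qed
\end{proof}

\begin{corollary}
  If any scheduler can meet all deadlines of a task set on $m$
  processors of speed $1$, then global fixed-priority scheduling can
  do so on $m$ processors of speed $12/5$.
\end{corollary}
\begin{proof}
  Feasibility requires total utilization at most $m$. At speed $12/5$,
  the total utilization becomes at most $5m/12$. \qed
\end{proof}

\begin{corollary}
  Sporadic tasks with arbitrary relative deadlines $d_j\ge C_j$ have a
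  schedulable priority order if $\sum_jC_j/\min(d_j,T_j)\le5m/12$.
\end{corollary}
\begin{proof}
  Apply Theorem~\ref{thm:complete} with the periods $\min(d_j,T_j)$.
  Every release pattern of the original tasks remains legal, and no
  deadline becomes later. \qed
\end{proof}

\section{Local Priority Rules}
\label{sec:local}

The order in which \rp{} places two tasks may depend on all the other
tasks. We now show that some dependence of this kind is needed to
reach $\sqrt2-1$.

\begin{definition}[Local Rule]
  The type of a task $j$ is the pair $(C_j,T_j)$. A local rule
  specifies, for each $m$, a total preorder on types. It orders a task
  set by this preorder and breaks ties by task index.
\end{definition}

A local rule need not be scale-invariant or computable. One example is
SM-US$(\theta)$~\cite{a08}. It puts the tasks with $u_j>\theta$ first,
and orders the others by increasing slack. Andersson's
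conjecture~\cite{a10} states that SM-US$(\sqrt2-1)$ has utilization
bound $\sqrt2-1$.

\begin{definition}[Defeat]
  Let $X$ be a finite set of types. Run one task of each type in $X$
  on a single processor, with releases at all multiples of the period
  and with full execution times. The set $X$ defeats a type $(C,T)$ if
  the processor is busy for more than $T-C$ units in $[0,T)$.
\end{definition}

The busy intervals in this definition do not depend on the priorities,
because the processor is idle only when no work is pending.

\begin{lemma}
  \label{lem:copies}
  Suppose that $X$ defeats a type $\tau$, and that a local rule ranks
  no type of $X$ strictly below $\tau$ on $m$ processors. Take $m$
  tasks of each type in $X$ and one task of type $\tau$. With a
  suitable indexing, the rule produces an order that is not
  schedulable.
\end{lemma}
\begin{proof}
  Give consecutive indices to the tasks of each type in $X$, and let
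  the task of type $\tau=(C,T)$ lose all ties. This task then has the
  lowest priority, and the $m$ tasks of each type in $X$ have
  consecutive priorities. Release all tasks periodically from time
  $0$, with full execution times. The $m$ tasks of one type always
  execute together, so they reproduce the single-processor schedule of
  $X$ on every processor. Fewer than $C$ units of $[0,T)$ remain for
  the last task. \qed
\end{proof}

\begin{theorem}
  \label{thm:smus}
  For every $m\ge150$, SM-US$(\sqrt2-1)$ fails on a task set of total
  utilization less than $(\sqrt2-1)m$.
\end{theorem}
\begin{proof}
  Let $X=\{(12,70),(18,75)\}$ and $\tau=(41,100)$. All three
  utilizations are below $\sqrt2-1$. The slacks are $58$, $57$, and
  $59$, so $\tau$ is ranked last. The set $X$ keeps the processor busy
  in $[0,30)$ and $[70,100)$, that is, for $60>59$ units.
  Lemma~\ref{lem:copies} gives a failing task set of total utilization
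  $\frac{72}{175}m+0.41$. This is less than $(\sqrt2-1)m$ for
  $m\ge150$. \qed
\end{proof}

\begin{theorem}
  \label{thm:local}
  For every $m$, every local rule fails on a task set of total
  utilization at most $0.414\,(m+1)$. Hence no local rule has a
  utilization bound above $0.414$, which is less than $\sqrt2-1$.
\end{theorem}
\begin{proof}
  Consider the following five types. The last column is rounded up.
  \[
    \begin{array}{c|r|r|r|r}
      \ \text{type}\ & C\ & T\ & \ T-C\ & C/T\\ \hline
      \tau_1 & \ 4140\ & \ 10000\ & 5860\ & \ 0.4140\\
      \tau_2 & 2869\ & 7100\ & 4231\ & 0.4041\\
      \tau_3 & 1520\ & 5180\ & 3660\ & 0.2935\\
      \tau_4 & 400\ & 3350\ & 2950\ & 0.1195\\
      \tau_5 & 31\ & 3323\ & 3292\ & 0.0094
    \end{array}
  \]
  Each type is defeated by a set of other types whose utilizations add
  up to at most $0.414$.
  \begin{itemize}
  \item $\{\tau_2,\tau_5\}$ defeats $\tau_1$. The processor is busy in
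    $[0,2900)$, $[3323,3354)$, $[6646,6677)$, and $[7100,10000)$, for a
    total of $5862>5860$.
  \item $\{\tau_3,\tau_4\}$ defeats $\tau_2$. The processor is busy in
    $[0,1920)$, $[3350,3750)$, and $[5180,7100)$, for a total of
    $4240>4231$.
  \item $\{\tau_1\}$ defeats $\tau_3$, $\tau_4$, and $\tau_5$. The
    processor is busy in $[0,4140)$, and each of these types has
    $\min(4140,T)>T-C$.
  \end{itemize}
  Apply Lemma~\ref{lem:copies} to a type that the rule ranks lowest
  among the five. \qed
\end{proof}

These counterexamples use only synchronous periodic releases. For
$m\ge156$ we have $0.414\,(m+1)\le5m/12$, so \rp{} schedules all the
task sets of Theorem~\ref{thm:local}.

\section{Related Work}
\label{sec:related}

\paragraph{Utilization Bounds:}
Dhall and Liu~\cite{dl78} observed that global rate-monotonic
scheduling has no positive utilization bound. Andersson, Baruah and
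Jonsson~\cite{abj01} gave the highest priorities to tasks of large
utilization and obtained the guarantee $m^2/(3m-2)$. Our starting
state uses the same device. Bertogna, Cirinei and Lipari~\cite{bcl05}
proved the guarantee $(m+1)/3$. Lundberg~\cite{lundberg02} derived the
asymptotic value $0.37482$ for this family of rules.
Andersson~\cite{a08} reached $0.382$ by ordering tasks by slack, which
also gives the speedup bound $2.618$ (see the comparison
in~\cite{push18}). Pathan and Jonsson~\cite{pj11} refined this to a
bound that depends on $m$. Their bound is better than ours for a small
number of processors, and it tends to $0.382$ as $m$ grows.

\paragraph{Upper Limits:}
No fixed-priority method guarantees more than $(m+1)/2$~\cite{abj01}.
The limit $\sqrt2-1$ for scale-invariant rules is due to Andersson and
Jonsson~\cite{aj03}; see also the survey~\cite{survey}.
Theorem~\ref{thm:local} shows that this limit is not attained. The
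bound $1/2$ is attained in neighboring models: with partitioned or
pfair scheduling~\cite{aj03}, and with priorities that are fixed per
job~\cite{baruah04}.

\paragraph{Schedulability Tests:}
Test~(\ref{eq:safe}) builds on Baker's window
extension~\cite{baker03}, on the linear workload bound of Bini et
al.~\cite{bini09}, and on the idea of capping the interference of a
single task by the slack~\cite{bcl05}. Guan et al.~\cite{guan09} limit
the number of tasks that carry work into the window. We apply the
sharper accounting to a set of tasks that the algorithm chooses, and
admissibility states how large this set may be.

\paragraph{Priority Assignment:}
Assigning priorities from the lowest upward is Audsley's
method~\cite{audsley01}. Davis and Burns~\cite{db11} applied it to
global scheduling. The closest algorithms to ours are the hybrid
assignments of Pathan and Jonsson~\cite{pj11,pj14}, which give some
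tasks the highest priorities and order the rest by Audsley's method.
\rp{} promotes tasks by period, and only after every open task has
failed the test. Lemma~\ref{lem:invariant} relies on both choices.

\section{Conclusions and Future Work}
\label{sec:conclusions}

We proved that global fixed-priority scheduling guarantees $5/12$ of
the capacity of any number of identical processors, with priorities
that are easy to compute. We also refuted Andersson's conjecture, and
showed that no local rule attains $\sqrt2-1$.

It remains open whether the optimal utilization bound is $1/2$. Our
test charges every open task its linear workload bound, and it ignores
the fact that the interfering tasks must all execute at the same
instants. Both points leave room for improvement. The best bound for
local rules is also unknown; it lies between $2/(3+\sqrt5)$ and
$0.414$.

\end{document}
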